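\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tp}{\tilde p}
\newcommand{\hE}{\hat E}
\newcommand{\tW}{\widetilde W}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ssc}{\mathrm{sc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
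\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\HSpin}{HSpin}

\begin{document}

\title[Elementary abelian subgroups and the Frobenius action]{Elementary abelian subgroups of finite groups of Lie type: the Frobenius action on local structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An, Dietrich and Litterick showed how to pass from an elementary abelian $p$-subgroup $E$ of a simple algebraic group $G$ to a finite group of Lie type $G^F$, provided that one knows a conjugate of $E$ in $G^F$ and the action of $F$ on the component group of its normaliser. We determine both, for all simple groups, all isogeny types and all Steinberg endomorphisms in characteristic different from $p$. For non-toral $E$, the classes in $G^F$ and their local structure are described by ordinary conjugation in a component group that does not involve $F$, apart from its twist. There are exactly two families of exceptions, one in type $A$ and one in spin and half-spin groups, and for these we compute the correction. In particular there is no exception in the groups of exceptional type.
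\end{abstract}

\maketitle

\section{Introduction}

\noindent The local-global conjectures of modular representation theory call for detailed information on the $p$-local subgroups of the finite groups of Lie type. Every $p$-local subgroup normalises a non-trivial elementary abelian $p$-subgroup, so the first task is to find these subgroups and their normalisers. If $G^F$ is a finite group of Lie type in characteristic $\ell\ne p$, then it is natural to begin in the algebraic group $G$, where much is known. Steinberg \cite{St} determined when non-toral subgroups exist, and Griess \cite{Gr} studied the maximal ones. Andersen, Grodal, M\o ller \& Viruel \cite{AGMV} treated odd primes, Yu \cite{Yu} treated $p=2$ in adjoint groups, and Wood \cite{Wo} related the spin groups to binary codes. An, Dietrich \& Litterick \cite{ADL} gave an algorithm for the toral subgroups, and tables of all non-toral subgroups of exceptional groups with their local structure.

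The third main result of \cite{ADL} transfers such information to $G^F$ by the Lang--Steinberg Theorem. For each class of subgroups $E$ it needs two inputs that the classification in $G$ does not supply: a conjugate of $E$ inside $G^F$, if there is one, and the action of $F$ on $N_G(E)/C_G(E)^\circ$. The answer takes a simple form under the hypothesis that this action is trivial, or that a certain cohomology set vanishes \cite[Corollaries 4.7 and 4.8]{ADL}. For particular groups and subgroups these questions have been settled individually. See Cohen et al.\ \cite{CLSS} for the local maximal subgroups of exceptional groups, Feng, Yu \& Zhang \cite{FYZ} for $F_4(q)$ and for radical subgroups of classical groups, and the papers of An and his collaborators listed in \cite[\S1]{ADL}. The paper \cite{ADL} also announces work of its authors on the finite exceptional groups, and of Fu on finite classical groups; we have not seen these. Here we determine both inputs in general.

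\subsection{Main results and structure of the paper}
Let $G$ be a simple algebraic group over $K=\overline{\mathbb F}_\ell$, and let $p\neq\ell$ be a prime. For an elementary abelian $p$-subgroup $E\le G$ write
\[ C=C_G(E),\qquad N=N_G(E),\qquad \cC=C/C^\circ,\qquad \cN=N/C^\circ. \]
Put $\tp=p$ if $p$ is odd, and $\tp=4$ if $p=2$. Let $q$ be a power of $\ell$ with $q\equiv\pm1 \pmod{\tp}$; this congruence is automatic for $p\le 3$. Define $r$ by
\[ r\in\{q,-q\},\qquad r\equiv 1\pmod{\tp}. \]
There is a Frobenius endomorphism $F_r$ of $G$ acting as $t\mapsto t^r$ on a maximal torus. We write $GF_r$ for the set of its composites with inner automorphisms. Call $\sigma\in GF_r$ \emph{adapted} to $E$ if it fixes $E$ pointwise and acts as $t\mapsto t^r$ on some maximal torus of $C^\circ$. Call $\sigma$ \emph{standard} for $E$ if it also acts trivially on $\cN$, and call $E$ \emph{standard} if such a $\sigma$ exists.

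\begin{theorem}\label{thmA}
Every elementary abelian $p$-subgroup $E$ of $G$ has an adapted endomorphism. It is standard if and only if neither of the following holds.
\begin{itemize}
\item[(A)] $G=\SL_n/\mu_d$ and $r\not\equiv1 \pmod{\gcd(n/d,p^k)}$, where $2k$ is the rank of the alternating form on $E$ given by commutators of lifts to $\SL_n$.
\item[(S)] $G$ is $\Spin_n$ or $\HSpin_n$ with $n\geq 7$, $p=2$ and $q\equiv\pm3\pmod 8$; the preimage in $\Ort_n$ of the image of $E$ in $\Ort_n/\{\pm1\}$ is elementary abelian with $n$ distinct weights; and some element of $N$ induces an odd permutation of these weights.
\end{itemize}
In case {\rm(A)}, some adapted endomorphism acts on $\cN$ as the $r$-th power map on the image of $Z(G)$, and as the identity on the supplement constructed in Section~\ref{secA}. In case {\rm(S)} we have $\cN=N$, and some adapted endomorphism fixes the even elements of $N$ and multiplies the odd ones by $z$, the image in $G$ of the element $-1$ of the Clifford algebra.
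\end{theorem}

Let $\sigma$ be the endomorphism provided by the theorem, and let $\alpha$ be the automorphism of $\cN$ that it induces. Thus $\alpha=1$ outside (A) and (S). Let $\Gamma$ be the group of graph automorphisms of $G$. A Frobenius endomorphism $F$ for an $\mathbb F_q$-structure on $G$ lies in $G\tau F_r$ for a unique $\tau\in\Gamma$. Here $\tau$ is the twist of $F$, multiplied by the opposition symmetry if $r<0$. Define
\[ \cC_\tau=\{c\in G\tau\subseteq G\rtimes\Gamma : c\text{ centralises }E\}/C^\circ, \]
so that $\cC_1=\cC$. This finite set does not depend on $q$.

\begin{theorem}\label{thmB}
Let $F$ be a Steinberg endomorphism of $G$.
\begin{itemize}
\item[(a)] Suppose $F$ is a Frobenius endomorphism with $q\equiv\pm1\pmod{\tp}$. The $G^F$-classes of $G$-conjugates of $E$ in $G^F$ correspond bijectively to the orbits of $\cN$ on $\cC_\tau$ under
\[ g\cdot c=g\,c\,\alpha(g)^{-1}. \]
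In particular, $E$ has a conjugate in $G^F$ if and only if an element of $G\tau$ centralises it. The subgroup $E_c$ corresponding to $c$ satisfies
\[ N_{G^F}(E_c)\cong (C^\circ)^{c\sigma}.\Stab_{\cN}(c),\qquad C_{G^F}(E_c)\cong (C^\circ)^{c\sigma}.\Stab_{\cC}(c). \]
For a suitable representative $c$, the map $c\sigma$ acts on a maximal torus of $C^\circ$ as $t\mapsto ct^rc^{-1}$.
\item[(b)] For all other $F$, every elementary abelian $p$-subgroup of $G^F$ is toral in $G$, except for the Sylow $2$-subgroups of ${}^2G_2(q)$. The toral subgroups are described by Proposition~\ref{propToral}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corC}
Let $G$ be of exceptional type. A non-toral elementary abelian $p$-subgroup $E$ has a conjugate in $G^F$, except precisely in the following cases:
\begin{itemize}
\item[(i)] $G^F=E_8(q)$, $p=5$ and $q\equiv\pm2\pmod 5$;
\item[(ii)] $G^F$ has type $E_6^\epsilon(q)$, $p=3$, $q\equiv-\epsilon\pmod 3$, and $E$ is not conjugate to the non-toral subgroup $3^3$ of $F_4$;
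\item[(iii)] $G^F={}^2F_4(q)$ and $p=3$.
\end{itemize}
If $p\le3$ and $G^F$ has type $G_2(q)$, $F_4(q)$, $E_7(q)$ or $E_8(q)$, then for every $E$ and every $q$ prime to $p$, the $G^F$-classes arising from $E$ correspond to the $\cN$-conjugacy classes in $\cC$.
\end{corollary}

\begin{remark}
Broto, M\o ller \& Oliver \cite{BMO} show that the whole $p$-fusion system of a Chevalley group depends only on the closed subgroup of $\mathbb Z_p^\times$ generated by $q$. Outside (A) and (S), Theorem~\ref{thmB} needs only the residue of $q$ modulo $\tp$. It treats one $G$-class at a time, and we do not claim that its bijections respect inclusions. Nor do we tabulate the orbits, which is now a calculation in the algebraic group.
\end{remark}

Sections~\ref{secNot} and \ref{secPre} contain notation and two reductions. In Section~\ref{secFin} we deduce Theorem~\ref{thmB} and Corollary~\ref{corC} from Theorem~\ref{thmA}. The main tool for Theorem~\ref{thmA} is a case-free criterion, proved in Section~\ref{secHyp}. Together with known facts about the algebraic groups, it settles the exceptional types in Section~\ref{secExc}. The classical types are treated in Section~\ref{secCl}.

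\section{Notation}\label{secNot}

\noindent Fix a pinning of $G$ with maximal torus $T$ and Weyl group $W$, and let $\Gamma$ be the group of automorphisms preserving it. Let $F_q$ be the split Frobenius endomorphism. Let $\theta$ be the Chevalley involution, which inverts $T$ and sends $x_{\beta}(a)$ to $x_{-\beta}(-a)$ for simple roots $\beta$. We set $F_{-q}=\theta F_q$. Then $F_r$ commutes with $\Gamma$, and products such as $c\sigma$ are formed in $G\rtimes(\Gamma\times\langle F_r\rangle)$.

For a torus $S$, let $S[m]$ be its subgroup of elements of order dividing $m$. The \emph{Tits group} $\tW$ is generated by the elements $x_\beta(1)x_{-\beta}(-1)x_\beta(1)$ with $\beta$ simple. It satisfies $N_G(T)=T\tW$ and $\tW\cap T\le T[2]$, and it is fixed pointwise by $F_r$.

A subgroup is \emph{toral} if it lies in a torus. A \emph{hyperplane} of $E$ is a subgroup of index $p$. The symbols $C,N,\cC,\cN$ always refer to the subgroup called $E$, and $S$ denotes a maximal torus of $C^\circ$. Names of subgroups and of conjugacy classes in exceptional groups are those of \cite{ADL}, which we quote with the numbering of its arXiv version.

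\section{Preliminaries}\label{secPre}

\noindent We use the following standard facts.
\begin{itemize}
\item[(F1)] The group $C^\circ$ is reductive, $\dim C$ is the dimension of the fixed space of $E$ on the Lie algebra, and $\cC$ is a $p$-group. Torality is unaffected by central isogenies. Cyclic subgroups of order $p$ are toral, and every $E$ is toral if $p$ is not a torsion prime. See \cite[\S3]{ADL} and \cite[Theorem 2.28]{St}.
\item[(F2)] By conjugacy of maximal tori, $N=C^\circ N_N(S)$.
\item[(F3)] If $x$ is a semisimple automorphism of a connected reductive group $H$, then the centraliser in $H$ of a maximal torus of $C_H(x)^\circ$ is a maximal torus of $H$ \cite[Th\'eor\`eme 1.8]{DM}.
\item[(F4)] An isogeny $G\to G$ acting as $t\mapsto t^r$ on some maximal torus lies in $GF_r$. This is the uniqueness part of the isogeny theorem.
\item[(F5)] If $\ell\ne2$ and $x$ is an automorphism of a connected reductive group $H$ with $x^2=1$, then $C_H(x)$ has finitely many orbits on the flag variety \cite{Sp}. Hence $2\dim C_H(x)\ge\dim H-\rk H$.
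\end{itemize}

\begin{lemma}\label{lemSylow}
If an endomorphism $\sigma$ adapted to $E$ fixes a Sylow $p$-subgroup $P$ of $\cN$ pointwise, then $E$ is standard.
\end{lemma}

\begin{proof}
Let $\sigma$ act as the $r$-th power map on $S$, and put $\phi(g)=\sigma(g)g^{-1}$ for $g\in\cN$. As $\sigma$ fixes $E$ pointwise, $\phi(g)\in\cC$. As $\sigma$ fixes $\cC\le P$ pointwise, $\phi(g)\in Z(\cC)$. If $g\in N_N(S)$, then $g$ and $\sigma(g)$ act in the same way on $S$. So by (F2), $\phi$ is a $1$-cocycle with values in the group $\cZ$ of those elements of $Z(\cC)$ which have a representative centralising $S$. This is an abelian normal $p$-subgroup of $\cN$, so the restriction map $H^1(\cN,\cZ)\to H^1(P,\cZ)$ is injective. Hence there is $c\in C_C(S)$ with $\sigma(g)=c^{-1}gc$ for all $g\in\cN$. Now $c\sigma$ is standard for $E$.
\end{proof}

Call $E$ \emph{saturated} if $S[p]\le E$.

\begin{lemma}\label{lemSat}
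The group $E'=E\,S[p]$ is saturated. If $E'$ is standard, then so is $E$.
\end{lemma}

\begin{proof}
We have $S\le C_G(E')^\circ\le C^\circ$, so the maximal tori of $C_G(E')^\circ$ are maximal tori of $C^\circ$. Also $N_N(S)$ normalises $E'$. By (F2), an endomorphism that is standard for $E'$ is standard for $E$.
\end{proof}

\section{Passing to the finite groups}\label{secFin}

\noindent Let $F$ be any Steinberg endomorphism. We use the correspondence of \cite[\S4]{ADL} in a form that does not require a representative in $G^F$. Let $C_{GF}(E)$ be the set of elements of $GF\subseteq G\rtimes\langle F\rangle$ that centralise $E$.

\begin{proposition}\label{propLang}
The $G^F$-classes of $G$-conjugates of $E$ in $G^F$ correspond bijectively to the orbits of $\cN$, acting by conjugation, on $C_{GF}(E)/C^\circ$. For the class corresponding to $f$, the normaliser in $G^F$ is isomorphic to $(C^\circ)^f.\Stab_\cN(fC^\circ)$, and the centraliser to $(C^\circ)^f.\Stab_\cC(fC^\circ)$.
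\end{proposition}

\begin{proof}
Consider the pairs $(E',f)$ with $E'$ conjugate to $E$ and $f\in C_{GF}(E')$. By the Lang--Steinberg Theorem, $G$ is transitive on $GF$. So the $G$-orbits of pairs correspond both to the required $G^F$-classes and to the $N$-orbits on $C_{GF}(E)$. The same theorem shows that $C^\circ$ is transitive on each coset $fC^\circ$. Therefore $N^f$ and $C^f$ map onto the stabilisers of this coset, with kernel $(C^\circ)^f$.
\end{proof}

\begin{proposition}\label{propToral}
Let $T$ be $F$-stable and $E\le T$, and let $W_0$ be the Weyl group of $C^\circ$. Then $\cN=N_W(E)/W_0$ and
\[ C_{GF}(E)/C^\circ=\{f\in WF: f\text{ centralises }E\}/W_0. \]
Moreover, if $q\equiv\pm1\pmod{\tp}$, then $F_r$ is standard for $E$.
\end{proposition}

\begin{proof}
The torus $T$ is maximal in $C^\circ$. So every coset of $C^\circ$ in $N$ or in $C_{GF}(E)$ contains an element normalising $T$. This gives the two identifications. It also gives $N=C^\circ N_{\tW}(E)$, from which the last claim follows.
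\end{proof}

\begin{remark}
The first identification is \cite[Proposition 5.1]{ADL}. The conclusion of \cite[Lemma 5.2]{ADL}, that $F$ acts trivially on $\cN$ whenever $E\le T^F$, requires $F$ to fix $\tW$. For instance, let $G^F=\mathrm{PGU}_3(q)$ with $q\equiv1\pmod 3$, and let $E$ be generated by $\diag(\xi,1,\xi^{-1})$ with $\xi$ of order $3$. Then $F$ inverts $\cC\cong\mathbb Z/3$. Proposition~\ref{propToral} covers twisted $F$ as well.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmB}, assuming Theorem~\ref{thmA}]
(a) Since $\sigma$ centralises $E$, the map $c\mapsto c\sigma$ is a bijection from $\cC_\tau$ to $C_{GF}(E)/C^\circ$. For $g\in N$ we have $g(c\sigma)g^{-1}=gc\,\sigma(g)^{-1}\sigma$. Now apply Proposition~\ref{propLang}, choosing $c$ to normalise a maximal torus of $C^\circ$ on which $\sigma$ is the $r$-th power map.

(b) Suppose that $F$ is a Frobenius endomorphism with $q\not\equiv\pm1\pmod{\tp}$, and that $E\le G^F$ is non-toral. Then $p\ge5$ is a torsion prime, so either $G$ has type $A$, or $G=E_8$ and $p=5$. In type $A$, the commutators of lifts of elements of $E$ generate $\mu_p\le\SL_n$, and $F$ fixes them. As $F$ acts on $\mu_p$ as the power $\pm q$, this is a contradiction.

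In $E_8$, an element $1\neq e\in E$ has centraliser $\SL_5\circ\SL_5$ \cite[Tables 1 and 3]{ADL}. The lift of $F$ to $\SL_5\times\SL_5$ acts on the centre $\mu_5^2$ as $q$ times a signed permutation matrix, so with order a power of $2$. The preimage of $E$ is non-abelian, because $E$ is non-toral. Hence the kernel of the covering consists of commutators of lifts of elements of $E$, and $F$ fixes it pointwise. Also $F$ fixes the quotient $\langle e\rangle$ of $\mu_5^2$. Thus $F$ is trivial on $\mu_5^2$, and $q\equiv\pm1\pmod5$, a contradiction.

For the Suzuki and Ree groups, the only torsion primes different from $\ell$ are $p=2$ for ${}^2G_2$ and $p=3$ for ${}^2F_4$. In both cases the non-toral subgroups of $G$ have rank $3$. The Sylow $2$-subgroups of ${}^2G_2(q)$ are elementary abelian of order $8$, and ${}^2F_4(q)$ has $3$-rank $2$ \cite[\S4.10]{GLS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
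By Theorem~\ref{thmB}, only type $E_6$ with $\tau\ne1$ needs comment. For $p=2$, every non-toral subgroup is conjugate into $C_G(\tau)=F_4$ \cite[\S6.5]{ADL}, so Theorem~\ref{thmB}(a) applies. For $p=3$, we have $\tau\neq1$ exactly when $q\equiv-\epsilon\pmod3$. Then the index $q^{12}(q^5-\epsilon)(q^9-\epsilon)$ of $F_4(q)$ in $G^F$ is prime to $3$. So a non-toral $E\le G^F$ is conjugate to the non-toral subgroup $3^3$ of $F_4$. Conversely, $\tau$ centralises this subgroup.
\end{proof}

\section{Subgroups with a toral hyperplane}\label{secHyp}

\noindent From now on $r\equiv1\pmod{\tp}$. The arguments in this section do not depend on the type of $G$.

\begin{proposition}\label{propHyp}
If a Sylow $p$-subgroup of $N/C$ stabilises a toral hyperplane $E_0$ of $E$, then $E$ is standard.
\end{proposition}

\begin{proof}
Write $E=E_0\times\langle x\rangle$ and $H=C_G(E_0)^\circ$. Then $H$ has the same rank as $G$, and $C_H(x)^\circ=C^\circ$. By (F3), $C_H(S)$ is a maximal torus of $G$, which we may take to be $T$. It contains $E_0$ and is normalised by $x$. Let $w\in W$ be the image of $x$. Then $w^p=1$ and $S=(T^w)^\circ$.

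Since $\tW\cap T\le T[2]$, there is a lift $\dot w\in\tW$ with $\dot w^{\tp}=1$. We have $T=S\,[T,w]$. So after conjugating by an element of $T$ we may assume that $x=s\dot w$ with $s\in S$. As $s$ commutes with $\dot w$, we get $s^{\tp}=1$. Thus $F_r$ fixes $x$ and $E_0$ pointwise, and it is adapted to $E$.

Let $N'$ be the subgroup of $N$ that stabilises $E_0$ and acts trivially on $E/E_0$. Its image in $\cN$ contains a Sylow $p$-subgroup. By (F2) and Lemma~\ref{lemSylow}, it suffices to show that $F_r(g)\in Sg$ for all $g\in N_{N'}(S)$.

Such an element $g$ normalises $T=C_H(S)$, so $g=tv$ with $t\in T$ and $v\in\tW$. We have $gxg^{-1}=ex$ with $e\in E_0$. So the image of $v$ in $W$ commutes with $w$, and $v\dot wv^{-1}=u\dot w$ with $u\in T[2]$. Also $v$ normalises $S$. Write $\bar T=T/S$ additively. The equation $gxg^{-1}=ex$ gives
\[ (1-w)\bar t=\bar e+\bar u . \]
The endomorphism $1+w+\dots+w^{p-1}$ maps $T$ into $S$, so it is zero on $\bar T$.

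If $p=2$, then $w=-1$ on $\bar T$. Hence $2\bar t=\bar e+\bar u$ and $4\bar t=0$. If $p$ is odd, then $2(1-w)^2\bar t=0$, because $w$ fixes $e$. Here $\bar T$ is a module over $\mathbb Z[\zeta_p]$, with $\zeta_p$ acting as $w$, and $(1-\zeta_p)^2$ divides $p$ in this ring. So $2p\bar t=0$. If moreover $\ell=2$, then $\bar T$ has no $2$-torsion and $p\bar t=0$; otherwise $2p$ divides $r-1$. In all cases $(r-1)\bar t=0$, and so $F_r(g)=t^{r-1}g\in Sg$.
\end{proof}

The number of hyperplanes containing a given proper subgroup $U<E$ is prime to $p$. So if $U$ is $N$-invariant and all these hyperplanes are toral, then Proposition~\ref{propHyp} applies. We use this in two ways.

\begin{corollary}\label{corT}
Suppose that $E=U\times D$, where $U\le C^\circ Z(G)$ and every proper subgroup of $D$ is toral. Then $E$ is standard.
\end{corollary}

\begin{proof}
The subgroup $U'=E\cap C^\circ Z(G)$ is $N$-invariant and contains $U$. It lies in $Z(C^\circ)Z(G)\le SZ(G)$. If $U'=E$, then $E$ is toral and Proposition~\ref{propToral} applies. Otherwise a hyperplane containing $U'$ has the form $U\times D_1$ with $D_1<D$. A maximal torus of $C_G(D_1)^\circ$ containing $S$ is a maximal torus of $G$. It contains $D_1$ and $Z(G)$, and hence $U\times D_1$.
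\end{proof}

For $p=2$, let $\Theta$ be the set of involutions of $G$ whose Brauer character value $\chi$ on the Lie algebra is $-\rk G$.

\begin{corollary}\label{corTheta}
Let $p=2$. A hyperplane $E_0$ with $E\setminus E_0\subseteq\Theta$ is toral. If $E$ is not generated by $E\setminus\Theta$, then $E$ is standard.
\end{corollary}

\begin{proof}
Let $H=C_G(E_0)^\circ$ and $x\in E\setminus E_0$. Averaging $\chi$ over $E$ and over $E_0$ gives
\[ 2\dim C_H(x)-\dim H=\frac1{|E_0|}\sum\nolimits_{y\in E\setminus E_0}\chi(y)=-\rk G. \]
By (F5), $\rk H=\rk G$. So $E_0$ centralises a maximal torus of $G$, and lies in it. For the second claim take $U=\langle E\setminus\Theta\rangle$ above.
\end{proof}

\section{Non-toral subgroups of exceptional groups}\label{secExc}

\noindent We prove that every $E$ is standard if $G$ is exceptional. By Proposition~\ref{propToral} and Lemma~\ref{lemSat}, we may assume that $E$ is non-toral and saturated.

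\subsection{All cases except $p=2$ in $E_{7,\ad}$ and $E_8$}\label{secEasy}
Write $E=S[p]\times D$, so that $D$ has rank $\rk E-\rk C^\circ$. The non-toral subgroups and their centralisers are listed in \cite[Tables 3 and 5]{ADL}; for odd $p$ the list is that of \cite[\S8]{AGMV}. We need the following consequences.
\begin{itemize}
\item If $(G,p)\ne(E_{6,\ad},3)$, then all elementary abelian subgroups of order $p^2$ are toral. Moreover $\rk E-\rk C^\circ\le3$, except for $2^5<F_4$, $3^4<E_{6,\ssc}$ and $(3^5)_b<E_8$.
\item If $(G,p)=(E_{6,\ad},3)$, then $\rk E-\rk C^\circ\le2$, except for $(3^3)_b$ and $(3^4)_a$.
\end{itemize}
Corollary~\ref{corT} therefore leaves five subgroups.

In $2^5<F_4$, all but three involutions lie in $\Theta=2\mathrm A$, so Corollary~\ref{corTheta} applies. The group $3^4<E_{6,\ssc}$ contains $Z(G)$, so Corollary~\ref{corT} applies with $U=Z(G)$. In $(3^3)_b<E_{6,\ad}$, all non-trivial elements lie in class $3\mathrm C$, whereas each non-toral subgroup of order $9$ meets class $3\mathrm D$. So Corollary~\ref{corT} applies with $U=1$.

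Now let $G$ be $E_{6,\ad}$ or $E_8$, and let $p=3$. Take $w\in W$ of type $A_2^3$ or $A_2^4$, respectively, with a lift $\dot w$ of order $3$. The character lattice $\Lambda$ of $T$ is the root lattice, and $1+w+w^2=0$ on $\Lambda$. So $1-w$ multiplies squared lengths by $3$, and $(1-w)\Lambda$ contains no root. It follows that $T^w$ is elementary abelian of rank $\frac12\rk G$, and that $C_G(T^w)^\circ=T$. Hence $T^w\times\langle\dot w\rangle$ has finite centraliser. By the tables it is $(3^4)_a$ or $(3^5)_b$, respectively; call it $E$.

The class distribution of $E$ is $3\mathrm C_{62}\mathrm D_{18}$ or $3\mathrm A_{162}\mathrm B_{80}$, and the two classes have centralisers of different dimensions. The $54$ or $162$ elements of $E\setminus T^w$ are all $T$-conjugate to $\dot w^{\pm1}$, so they lie in the first class. The $18$ or $80$ elements in the second class thus lie in $T^w$, and there are enough of them to generate it. So $N$ stabilises the toral hyperplane $T^w$, and Proposition~\ref{propHyp} applies.

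\subsection{The groups $E_{7,\ad}$ and $E_8$ for $p=2$}\label{secHard}
We recall the following from \cite{Gr} and \cite[\S\S7--8]{Yu}; see also \cite[Tables 5--10]{ADL}. There are two classes of maximal non-toral subgroups. The first is generated by $T[2]$ and an involution inverting $T$, and its elements outside $T$ lie in $\Theta$. The second is the self-centralising group called $F_{2,3}$,
\[ M=Q\times A\times B,\qquad |Q|=4,\quad |A|=8,\quad |B|=4\text{ in }E_{7,\ad},\quad |B|=8\text{ in }E_8. \]
It has the following properties.
\begin{itemize}
\item[(M1)] $N_G(M)/M$ contains $J\rtimes L$, where $J=\Hom(AB,Q)$ and $L=\GL(Q)\times\GL(A)\times\GL(B)$ act on $M$ in the natural way. In $E_{7,\ad}$ this is the whole group. In $E_8$ it has index $2$, and a further element interchanges $A$ and $B$.
\item[(M2)] $C_G(B)=B\times H$ with $H$ of type $F_4$. The group $QA$ is the non-toral $2^5$ of $H$, and $Q$ contains its three involutions of class $2\mathrm B$ in $H$. The normaliser $N_H(QA)$ induces $\Hom(A,Q)\rtimes(\GL(Q)\times\GL(A))$. Also $C_H(A)=A\times\PGL_2$, with $Q\le\PGL_2$.
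\item[(M3)] $|M\cap\Theta|$ is $84$ in $E_{7,\ad}$ and $199$ in $E_8$. In $E_{7,\ad}$ the involutions of $B$ lie in class $4\mathrm H$, with connected centraliser of type $E_6T_1$.
\end{itemize}
The set $M\setminus(QA\cup QB)$ is a single $JL$-orbit, of size $84$ or $196$. By (M3) it lies in $\Theta$. Note also that every proper subgroup of $B$ is toral: it is cyclic in $E_{7,\ad}$, and $E_8$ has no non-toral four-group.

\begin{lemma}\label{lemM}
The group $M$ is standard.
\end{lemma}

\begin{proof}
By Corollary~\ref{corT}, there is a standard endomorphism $\sigma$ for $B$. It stabilises $H=C_G(B)^\circ$. By (F4) and Section~\ref{secEasy}, we can multiply $\sigma$ by an element of $H$ to make it standard for $QA$ in $H$. It then fixes $M$ and $N_H(QA)$ pointwise.

Write $M$ additively. The map $\phi(g)=\sigma(g)g^{-1}$ is a $1$-cocycle $N_G(M)/M\to M$ which vanishes on $\GL(Q)\times\GL(A)$. We must show that it is a coboundary.

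The group $\GL(B)$ commutes with $\GL(Q)\times\GL(A)$. So $\phi$ maps it into the fixed points of the latter, that is, into $B$. The restriction of $\phi$ to $\GL(B)$ is a coboundary. In $E_{7,\ad}$ this holds because $H^1(\GL_2(2),\mathbb F_2^2)=0$, and in $E_8$ because $\GL(B)$ is conjugate to $\GL(A)$. It is the coboundary of an element of $B$, as $\GL(B)$ centralises $QA$. Subtracting the coboundary of this element, we may assume that $\phi$ vanishes on $L$.

Now $\phi|_J$ is $L$-equivariant. The $L$-module $J$ is the sum of the irreducible modules $A^*\otimes Q$ and $B^*\otimes Q$, neither of which is a composition factor of $M$. Hence the homomorphism $J\to M/Q$ induced by $\phi$ is zero. Then $\phi|_J$ is a homomorphism $J\to Q$, and is zero as well. So $\phi$ vanishes on the normal subgroup $JL$, and takes its values in $M^{JL}=0$.
\end{proof}

Return to our non-toral saturated subgroup $E$. By Corollary~\ref{corTheta} we may assume that $E$ is generated by $E\setminus\Theta$. Then $E$ is not conjugate into the first maximal subgroup, so we may take $E\le M$. It follows that $E=(E\cap QA)(E\cap QB)$. After applying an element of $J$, we have
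\[ E=Q_0\times A_0\times B_0,\qquad Q_0\le Q,\quad A_0\le A,\quad B_0\le B. \]
By the first part of Corollary~\ref{corTheta}, applied in $H$, the group $QA_1$ is toral in $H$ for every $A_1<A$.

\smallskip\noindent\textbf{Case 1: $A_0<A$.} A torus of $H$ containing $Q_0A_0$ centralises $E$. So Corollary~\ref{corT} applies with $U=Q_0A_0$ and $D=B_0$.

\smallskip\noindent\textbf{Case 2: $A_0=A$ and $B_0<B$.} In $E_8$ this is conjugate to Case 1. In $E_{7,\ad}$, choose $1\ne b\in B$ with $B_0\le\langle b\rangle$. Then $C_G(b)^\circ=H_1T_1$, where $H_1\ge H$ has type $E_6$ and $b$ lies in the central torus $T_1$. The group $C_{H_1}(A)^\circ$ has type $A_2$ \cite[\S6.5]{ADL}, and it contains $Q$ by (M2). As $2$ is not a torsion prime for $A_2$, the group $Q$ lies in a torus $T_2$ of $C_{H_1}(A)^\circ$. The torus $T_2T_1$ centralises $E$ and contains $Q_0B_0$. So Corollary~\ref{corT} applies with $U=Q_0B_0$ and $D=A$.

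\smallskip\noindent\textbf{Case 3: $A_0=A$ and $B_0=B$.} Here $C=AB\times C_{\PGL_2}(Q_0)$. As $E$ is saturated, $Q_0\ne1$. By Lemma~\ref{lemM} we may assume that $|Q_0|=2$. Then $C^\circ=S$ is a one-dimensional torus containing $Q_0$, and $C=AB\times S.2$. The elementary abelian subgroups properly containing $E$ are the $S$-conjugates of $M$, so $N=S\,N_N(M)$.

Let $\sigma$ be standard for $M$. It fixes $E$ pointwise, acts trivially on $\cN$, and acts on $S$ as the power $r$ or $-r$. In the first case we are done. In the second, take $y\in Q\setminus Q_0$. It inverts $S$, and $[y,N_N(M)]\le Q_0\le S$. So $y\sigma$ is standard for $E$.

\smallskip
This proves Theorem~\ref{thmA} for exceptional groups.

\begin{example}
The orbits of $N_G(M)$ on $M<E_8$ have sizes $1$, $3$, $56$ and $196$. So for every odd $q$, the conjugates of $M$ in $E_8(q)$ form exactly four classes. Their normalisers are isomorphic to subgroups of $N_G(M)$ of these indices.
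\end{example}

\section{Non-toral subgroups of classical groups}\label{secCl}

\noindent The tensor decompositions used below are well known; compare \cite{Gr}, \cite[\S8]{AGMV} and \cite[\S2]{Yu}. We choose generators of the normaliser on which the Frobenius action can be computed.

\subsection{Type $A$}\label{secA}
Let $G=\SL(V)/\mu_d$ with $\dim V=n$. Removing the $\ell$-part of $d$ changes $G$ by a bijective isogeny, so assume $\ell\nmid d$. Let $\hE\le\GL(V)$ be the preimage of the image of $E$ in $\PGL(V)$. If $k=0$, then $\hE$ is diagonalisable and $E$ is toral.

Assume $k\ge1$. Then $p\mid d$, and we can write
\[ V=V_1\otimes V_2,\qquad \dim V_1=p^k,\qquad\dim V_2=m,\qquad \hE=K^\times XY. \]
Here $X\le\SL(V_1)$ is the extraspecial group generated by the usual shift and diagonal matrices on the $k$ tensor factors of $V_1$, multiplied by $\sqrt{-1}$ if $p=2$. The group $Y$ has exponent dividing $p$ and acts diagonally on $V_2$, with weight spaces $V_\chi$. Then $C^\circ$ is the image of $1\otimes L$, where $L=\SL(V_2)\cap\prod_\chi\GL(V_\chi)$.

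Let $\sigma$ raise matrix entries to the $q$-th power, followed by the inverse transpose if $r<0$. By (F4) it induces an element of $GF_r$. It fixes all monomial matrices with non-zero entries in $\pm\mu_{\tp}$. A lift to $\SL(V)$ of an element of $E$ has the form $\lambda y$, with $\lambda\in K^\times$ and $y\in XY$. Since $y^{\tp}=1$, we have $\lambda^{\tp}\in\mu_d$. So $\sigma(\lambda y)=\lambda^{r}y\in\lambda y\mu_d$, and $\sigma$ is adapted to $E$.

Let $x\in X$ be non-central, and let $\zeta$ have order $p$. The eigenvalues of $x$ on $V_1$ are $\nu\zeta^a$ for some $\nu$ and $0\le a<p$, each with multiplicity $p^{k-1}$. Let $t_x$ act on the $a$-th eigenspace as $\zeta^{a^2}$ if $p$ is odd, and as $\sqrt{-1}^{\,a}$ if $p=2$. Then $t_x\otimes1$ normalises $\hE$, and induces on $\hE/Z(\hE)$ a symplectic transvection in the direction of $x$. Choose $\lambda_x$ so that $\lambda_x^{-p}$ is the product of these $p$ scalars. Then $\det(\lambda_xt_x)=1$ and $\lambda_x^{\tp}\in\mu_p$.

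Let $R$ be the subgroup of $G$ generated by the images of the following elements of $N_{\SL(V)}(\hE)$:
\begin{itemize}
\item[(a)] the elements $1\otimes\pi$, with $\pi\in\SL(V_2)$ a signed permutation matrix normalising $K^\times Y$;
\item[(b)] the elements $\bigoplus_\chi x_\chi\otimes1_{V_\chi}$, with $x_\chi\in X$, that normalise $\hE$;
\item[(c)] the elements $\lambda_xt_x\otimes1$.
\end{itemize}
This group does not depend on $q$. Clearly $\sigma$ fixes the elements (a) and (b). For (c), write $x=hx_0h^{-1}$ with $x_0$ diagonal. Since $\sigma$ fixes $x$ and $x_0$, the element $h^{-1}\sigma(h)$ centralises $x_0$. It therefore centralises the diagonal matrix $h^{-1}t_xh$. Hence $\sigma(\lambda_xt_x)=(\lambda_xt_x)^r$, which equals $\lambda_xt_x$ modulo $\mu_p$. So $\sigma$ fixes $R$ pointwise.

Now let $g\in\SL(V)$ normalise $\hE$. It permutes the spaces $V_1\otimes V_\chi$. After multiplying by an element (a), we may assume that $g$ centralises $Z(\hE)=K^\times Y$. Transvections generate $\Sp_{2k}(p)$, so using (c) we may also assume that $g$ acts trivially on $\hE/Z(\hE)$. On $V_1\otimes V_\chi$, it then conjugates each element of $X$ to a scalar multiple of itself. So it acts there as $x_\chi\otimes g_\chi$ with $x_\chi\in X$. After removing an element (b), what is left lies in $\mu_n(1\otimes L)$.

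Thus $N\le Z(G)C^\circ R$. As $Z(G)C^\circ\le N$, we obtain
\[ N=Z(G)\,C^\circ N_R(E). \]
The image of $N_R(E)$ in $\cN$ is the supplement of Theorem~\ref{thmA}. The image of $Z(G)$ in $\cN$ is $\mu_n/\mu_d\mu_m$, which is cyclic of order $\gcd(n/d,p^k)$. Every element of $GF_r$ acts on it as the $r$-th power map. This proves Theorem~\ref{thmA} in type $A$.

\subsection{Types $B$, $C$ and $D$}\label{secBCD}
Only $p=2$ is a torsion prime, so $\ell$ is odd. Let $V$ be the natural module, of dimension $n$, and let $I(V)$ be its isometry group. Let $\hE\le I(V)$ be the preimage of the image of $E$ in $G_{\ad}\le I(V)/\{\pm1\}$.

The squares in $\hE$ lie in $\{\pm1\}$. So $\hE=X\circ Y$, where $Y=Z(\hE)$ and $X$ is extraspecial of order $2^{1+2k}$, or $X=\{\pm1\}$ if $k=0$. Accordingly $V=V_1\otimes V_2$ as spaces with forms, where $X$ acts irreducibly on $V_1$ and $Y$ acts on $V_2$. If $k=0$, and $V$ is symplectic or $Y$ has exponent $4$, then $E$ is toral; we exclude this. If $k\ge1$ and $Y$ has exponent $4$, then we may choose the type of $X$ freely. Hence we can assume one of the following:
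\begin{itemize}
\item[(I)] $V_2$ is symplectic;
\item[(II)] $V_2$ is orthogonal and $Y$ is elementary abelian.
\end{itemize}

Write $V_1$ as a tensor product of standard planes. Each carries the group $\mathrm{Dih}_8$ of signed permutation matrices, except that one carries $Q_8\le\SL_2(\ell)$ if $X$ has minus type. In case (II), choose an orthonormal basis of $V_2$ consisting of weight vectors. In case (I), write $V_2$ as an orthogonal sum of standard symplectic planes, on which $Y$ acts by powers of $j_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $\sigma$ be the $q$-th power map for the resulting basis of $V$. It fixes $\hE$ pointwise.

If $j$ is a $\sigma$-fixed matrix with $j^2=-1$, then
\begin{equation}\label{eqTorus}
\sigma\text{ acts as the $r$-th power map on the torus }\{a+bj:a^2+b^2=1\}.
\end{equation}
Indeed, with $i^2=-1$ in $K$, we have $a^q+b^qi=(a+bi)^r$. The Gram matrix of $V$ has determinant $1$. So $V$ has a $\sigma$-fixed orthonormal or symplectic basis, and $I(V)$ has a maximal torus which is a product of tori as in \eqref{eqTorus}. The same holds for $C_{I(V)}(\hE)=1\otimes C_{I(V_2)}(Y)$, by our choice of basis. The lift of $\sigma$ to the simply connected group is therefore the $r$-th power map on a maximal torus. It induces an element of $GF_r$, again written $\sigma$, which is the $r$-th power map on a maximal torus of $C^\circ$. It fixes $Z(G)$ pointwise, as this group has exponent dividing $4$.

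Let $V_\chi$ be the sum of the weight spaces of $Y$ on $V_2$ for $\chi$ and $\chi^{-1}$. Let $R\le N_{I(V)}(\hE)$ be generated by the following elements:
\begin{itemize}
\item[(a)] the elements $1\otimes\pi$, where $\pi\in N_{I(V_2)}(Y)$ is $\sigma$-fixed in case (I), and a signed permutation matrix in case (II);
\item[(b)] the elements $\bigoplus_\chi x_\chi\otimes1_{V_\chi}$, with $x_\chi\in X$, that normalise $\hE$;
\item[(c)] the elements $(1+j)/\sqrt2$, where $j\in\hE$ and $j^2=-1$;
\item[(d)] the element $\diag(1,1,1,-1)\otimes1$, if $X\cong2_+^{1+4}$.
\end{itemize}

\begin{lemma}\label{lemGen}
We have $\hE\le R$ and $N_{I(V)}(\hE)=C_{I(V)}(\hE)^\circ R$.
\end{lemma}

\begin{proof}
The elements of $Y$ and $X$ occur in (a) and (b). Let $g$ normalise $\hE$. It permutes the weights of $Y$, preserving multiplicities. This permutation is also induced by an element (a). In case (I) we use permutations of the planes, together with an element of $\SL_2(\ell)$ inverting $j_0$. So assume that $g$ centralises $Y$.

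On $\hE/Y$, the element $g$ preserves the commutator form. It also preserves the quadratic form given by squaring if $Y$ is elementary abelian. An element (c) sends $y\in\hE$ to $y$ or $jy$, according as $y$ commutes with $j$ or not. So these elements induce all symplectic transvections if $Y$ has exponent $4$, and all orthogonal transvections otherwise. These generate the relevant isometry group, except that they generate a subgroup of index $2$ in $\Ort_4^+(2)$ \cite[Chapters 8 and 11]{Ta}. That subgroup stabilises the two subgroups $Q_8$ of $2_+^{1+4}$. The element (d) interchanges them, as it has determinant $-1$ on $V_1$.

We may thus assume that $g$ acts trivially on $\hE/Y$. For $x\in X$, the commutator $[g,x]\in Y$ has square $1$, so it is a sign on each $V_\chi$. Hence $g$ acts on $\hE$ in the same way as some element (b). Finally, $C_{I(V)}(\hE)$ is connected in case (I). In case (II) it is generated by its identity component and sign changes of type (a).
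\end{proof}

It remains to compute the action of $\sigma$ on the elements of $G$ lying over $R/\{\pm1\}$. These include $E$, and a representative of each element of $\cN$. The generators (a), (b) and (d) are fixed by $\sigma$, and the generators (c) are fixed up to sign. So $\sigma$ is standard for $E$ if $G$ is adjoint. If $G=\Sp(V)$, then $E$ is toral. If $G=\SO(V)$, then $\hE=\pm E$ is elementary abelian, so $R$ consists of signed permutation matrices, and again $\sigma$ is standard.

\subsection{Spin and half-spin groups}
Let $e_1,\dots,e_n$ be a $\sigma$-fixed orthonormal basis of $V$. In case (II) we take the basis chosen above. For a set $I$ of indices, let $e_I$ be the corresponding product in the Clifford algebra, and let $\omega=e_1\cdots e_n$. For $4\mid n$ we have $\HSpin_n=\Spin_n/\langle\omega\rangle$, and we may replace $\omega$ by $-\omega$ if necessary. In both groups $z\ne1$. Since $z^2=1$, the following holds.
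\begin{equation}\label{eqFour}
\text{If $G=\HSpin_n$ and $y\in\hE$ has $y^2=1$, then $4$ divides $\dim\ker(y+1)$.}
\end{equation}

A signed permutation matrix lifts to a product of vectors $e_a$ and $(e_a-e_b)/\sqrt2$. Also $\sigma$ negates $\sqrt2$ exactly when $q\equiv\pm3\pmod8$. So if $g\in G$ lies over a signed permutation matrix, then
\begin{equation}\label{eqSign}
\sigma(g)=\begin{cases}gz&\text{if the permutation is odd and }q\equiv\pm3\pmod 8,\\ g&\text{otherwise.}\end{cases}
\end{equation}

\smallskip\noindent\textbf{Case 1: $\hE$ has exponent $4$.} Then $G=\HSpin_n$ and $k\geq1$. We show that $R\le\SO(V)$, and that its generators have $\sigma$-fixed lifts to $G$. It then follows that $\sigma$ is standard for $E$.

Let $j\in\hE$ with $j^2=-1$. The cocharacter $a+bi\mapsto a+bj$ of $\SO(V)$ lifts to a cocharacter $\lambda_j$ of $\Spin_n$, because $n/2$ is even. The element $\lambda_j(i)$ lifts $j$, so its square is trivial in $G$. As $\lambda_j(-1)$ lies over $-1\in\SO(V)$, this means that $\lambda_j(-1)=\omega$. This holds for all such $j$, while isometries of determinant $-1$ conjugate $\omega$ to $-\omega$. Hence $R\le\SO(V)$.

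A generator (c) lifts to $\lambda_j(\zeta)$ with $\zeta^2=i$. By \eqref{eqTorus}, $\sigma$ multiplies this lift by $\lambda_j(\zeta^{r-1})=\lambda_j(\pm1)$, which is trivial in $G$.

In case (I), the space $V_1$ is symplectic and (d) does not occur. The generators (a) and (b) are $\sigma$-fixed points of the simply connected groups $\Sp(V_2)$ and $\prod_\chi\Sp(V_1)$. The maps from these groups to $\SO(V)$ lift uniquely to $\Spin_n$, hence compatibly with $\sigma$.

In case (II), the generators (a), (b) and (d) are signed permutation matrices. By \eqref{eqSign}, it suffices to see that the permutations are even. This is clear for (d), and it holds for (a) because $\dim V_1$ is even. For (b) with $k\ge2$, each $x_\chi$ permutes the basis of $V_1$ as a translation of $\mathbb F_2^k$, which is even. For an element $g$ of type (b) with $k=1$, consider $[g,\diag(1,-1)\otimes1]\in\hE$. This element is $-1$ on the basis vectors moved by $g$, and $1$ on the others. By \eqref{eqFour}, $g$ induces an even number of transpositions.

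\smallskip\noindent\textbf{Case 2: $\hE$ is elementary abelian.} Here $R$ consists of signed permutation matrices and $\hE$ is diagonal. By \eqref{eqSign}, $\sigma$ is adapted to $E$. If some weight space has dimension at least $2$, then $C^\circ$ contains the image of $\Spin_2$, and hence $z$; so $\sigma$ is standard. Otherwise $C^\circ=1$, and \eqref{eqSign} gives the action on $N$. Thus $\sigma$ is standard unless (S) holds, and in that case it acts as stated.

Finally, suppose that (S) holds and that $E$ is standard. Then there is $c\in C$ that centralises the even elements of $N$ and satisfies $[c,g]=z$ for the odd elements $g$. Let $\cD\le\mathbb F_2^n$ be the code formed by the supports of the sign changes in $\hE$. It contains the all-one word $\mathbf1$. For $I\in\cD^\perp$, the element $e_I$ lies in $C$ and is even, so $c$ commutes with it.

We claim that $c$ lies over a diagonal matrix. This is clear in $\Spin_n$. If it fails in $\HSpin_n$, then $c$ multiplies the weights by a non-trivial character of $\hE$. So $c$ induces a fixed-point-free involution $\pi$ on the indices, and $(1+\pi)\cD^\perp\le\langle\mathbf1\rangle$. Taking orthogonal complements, $\cD$ contains all unions of an even number of $\pi$-orbits. These form a code of dimension $n/2-1$. It is not the whole of $\cD$, since the weights are distinct. By \eqref{eqFour}, $\cD$ is doubly even, and hence it is self-dual. But every automorphism of a doubly even self-dual code is an even permutation \cite{GN}. This contradicts (S), and proves the claim.

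So $c=\pm e_{I_0}$ for some $I_0$, and $I_0\in\cD^{\perp\perp}=\cD$. Hence $c\in EZ(G)$, and $z=[c,g]\in E$ for odd $g\in N$. But then every $e_I$ with $|I|$ even normalises $E$, and so commutes with $c$. This forces $c\in Z(G)$, a contradiction. The proof of Theorem~\ref{thmA} is complete. \qed

\begin{example}
Both exceptions occur. For (A), take the image of $X$ in $\SL_{p^3}/\mu_p$, with $k=3$ and $r\not\equiv1\pmod{p^2}$. For (S), let $E<\Spin_{14}$ be generated by $z$ and the $e_I$, with $I$ in the direct sum of two simplex codes of length $7$. Interchanging the two summands is an odd permutation. Here $C=EZ(G)$, and the non-central elements of $C$ form four orbits for both actions of $N$, distinguished by the weights $4$, $6$, $8$ and $10$. The centre $Z(G)$ splits into four orbits under conjugation, but into two under the twisted action. So $E$ gives eight classes in $\Spin_{14}^+(q)$ if $q\equiv1\pmod8$, and six if $q\equiv5\pmod8$.
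\end{example}

\end{document}
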